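\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\Ksd}{\mathcal K_{\sigma\delta}}
\newcommand{\qu}{\mathbb Q}
\newcommand{\con}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\wcl}[1]{\overline{#1}^{\,w^*}}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\title[The strong $\Ksd$ problem]{Strongly weakly $\cK$-analytic Banach spaces are $\Ksd$ in their biduals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed convex subset of a Banach space $X$ is strongly $\cK$-analytic in the weak topology if and only if it is a strongly $\Ksd$ subset of $(X^{**},w^*)$. Thus Talagrand's $\Ksd$ problem, whose answer is negative for weakly $\cK$-analytic spaces, has a positive answer for strongly weakly $\cK$-analytic (SWKA) spaces. For subspaces of arbitrary compact spaces the equivalence fails. These two results settle a question of Kampoukos and Mercourakis. We also show that every weakly $\cK$-analytic Banach space is a quotient of an SWKA space, so that SWKA spaces need not embed into weakly compactly generated ones. The main tool is a metrizable model for the lattice of weakly compact sets. It is further used to show that strong weakly compact generation is not a three-space property, and to describe all SWKA spaces without copies of $\ell^1$.
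\end{abstract}

\maketitle

\section{Introduction}

Our aim is to decide whether a Banach space whose weakly compact sets are cofinally ordered by $\omega^\omega$ must be a $\Ksd$ subset of its bidual. Recall that a Banach space $X$ is \emph{weakly $\cK$-analytic} (WKA) if, in its weak topology, it is covered by the values of an usco map defined on $\omega^\omega$. This happens when $X$ is a $\Ksd$ subset of $(X^{**},w^*)$, in particular when $X$ is a subspace of a weakly compactly generated (WCG) space. Talagrand \cite{Tal79} asked whether every WKA space is $\Ksd$ in its bidual. Almost thirty years later, Argyros, Arvanitakis and Mercourakis \cite{AAM} found a counterexample.

Each of these notions has a strong version, in which compact sets take the place of points. The first to appear was the class of \emph{strongly WCG} (SWCG) spaces of Schl\"uchtermann and Wheeler \cite{SW}. To study their subspaces, Mercourakis and Stamati \cite{MS} called a topological space $T$ \emph{strongly $\cK$-analytic} if there is an usco map $F$ from $\omega^\omega$ to $T$ such that every compact subset of $T$ is contained in some $F(\sigma)$. A Banach space is \emph{SWKA} if it has this property in the weak topology. Following Kampoukos and Mercourakis \cite{KM13}, a subset $T$ of a topological space is \emph{strongly $\Ksd$} if there are compact sets $K_{m,n}$ such that
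\[
T=\bigcap_{m<\omega}\bigcup_{n<\omega}K_{m,n}
\]
and, for each $m$, every compact subset of $T$ is contained in some $K_{m,n}$.

Strongly $\Ksd$ sets are strongly $\cK$-analytic \cite[Proposition~1.4]{KM13}. It is asked in \cite[Question~1.16]{KM13} whether, conversely, a strongly $\cK$-analytic subspace of a compact space has to be strongly $\Ksd$ in it, or at least $\Ksd$. For the pair $B_X\sub B_{X^{**}}$ this is the strong version of Talagrand's problem. Our main result solves it affirmatively. We write $\cK(C)$ for the family of weakly compact subsets of $C$, ordered by inclusion, and $\preceq$ for Tukey reducibility.

\begin{main}\label{A}
Let $C$ be a nonempty closed convex subset of a Banach space $X$. The following statements are equivalent:
\begin{enumerate}
\item[(i)] $C$ is strongly $\cK$-analytic in the weak topology;
\item[(ii)] $\cK(C)\preceq\omega^\omega$;
\item[(iii)] $C$ is a strongly $\Ksd$ subset of $(X^{**},w^*)$.
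\end{enumerate}
In particular, a Banach space is SWKA if and only if it is strongly $\Ksd$ in its bidual.
\end{main}

The strong $\Ksd$ property was established in \cite{KM13} for subspaces of SWCG spaces (more generally, for spaces which are SWCG relative to a superspace), for spaces whose ball is weakly Polish, and for countable $\ell^p$-sums of such spaces. Convexity enters the proof of Theorem~\ref{A} through Mazur's theorem, and no purely topological proof is possible:

\begin{main}\label{B}
There is a space $T$ with a single non-isolated point which is strongly $\Ksd$ in $\beta T$, and hence strongly $\cK$-analytic, but is not $\Ksd$ in another compactification.
\end{main}

This answers both parts of \cite[Question~1.16]{KM13} in their general form; the second part asks whether being strongly $\Ksd$ is independent of the compact superspace. The example is a variant of a space of Talagrand \cite{Tal85}.

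Theorem~\ref{A} rests on representing $\cK(C)$, up to Tukey equivalence, as the lattice of compact subsets of a coanalytic subset of the Cantor set. Avil\'es, Plebanek and Rodr\'iguez \cite{APR} used representations of this kind to prove, under analytic determinacy, that $\cK(B_X)$ has one of the types $\{0\}$, $\omega^\omega$, $\cK(\qu)$, $[\con]^{<\omega}$ when $X$ is separable. Our model is built from convex sets, which lets us transfer information from it to $X^{**}$. It exists for all \emph{strongly weakly countably determined} (SWCD) spaces, a class larger than SWKA studied in \cite{KM10} (see also \cite{Wil}). For these it gives a classification in ZFC, with no separability assumption.

\begin{main}\label{C}
If $X$ is SWCD, then $\cK(B_X)$ is Tukey equivalent to $\{0\}$, to $\omega^\omega$ or to $\cK(\qu)$. Moreover, $\cK(B_X)\sim\cK(B_Y)$ for some separable subspace $Y\sub X$.
\end{main}

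The strongly $\Ksd$ spaces listed after Theorem~\ref{A} all embed into WCG spaces. One might suspect that every SWKA space does, which would explain why it is $\Ksd$. The class is in fact much larger.

\begin{main}\label{D}
A Banach space is WKA if and only if it is isomorphic to a quotient of an SWKA space.
\end{main}

In Section~\ref{s:model} we build the model and deduce Theorem~\ref{C}. Theorems~\ref{A}, \ref{B} and~\ref{D} are proved in Sections~\ref{s:convex}, \ref{s:top} and~\ref{s:quot}. Section~\ref{s:appl} contains two further applications. We show that SWCG is not a three-space property, a question recorded as open in \cite[Section~3]{Rod}, and we extend to arbitrary density the results of \cite{MS,KM10} on separable spaces without copies of $\ell^1$. Two remaining questions are stated in Section~\ref{s:prob}.

\subsection*{Terminology}
Banach spaces are real, their subspaces are closed, and topological spaces are Tychonoff. The compact subsets of a space $T$ form the poset $\cK(T)$; for subsets of a Banach space $X$ this notation refers to the weak topology. The closure of $A\sub X$ in $(X^{**},w^*)$ is $\wcl A$. For sequences, $s\sqsubseteq t$ means that $t$ extends $s$, $s\smallfrown t$ is the concatenation, and $t|_n$ is the initial segment of length $n$.

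An \emph{usco} map $F$ is an upper semicontinuous map with compact values. The set $F(H)=\bigcup_{t\in H}F(t)$ is then compact whenever $H$ is. A Banach space $X$ is SWCD if there are a separable metrizable space $M$ and an usco map $F:M\to\cK(X)$ such that each $L\in\cK(X)$ lies in $F(H)$ for some $H\in\cK(M)$. It is SWCG if there is $K\in\cK(X)$ such that for all $L\in\cK(X)$ and $\eps>0$ we have $L\sub nK+\eps B_X$ for some $n$. SWCG spaces are SWKA \cite{MS}, and SWKA spaces are SWCD. The last two classes are stable under taking subspaces.

A map $f:P\to Q$ between posets is \emph{Tukey} if $\{p:f(p)\le q\}$ is bounded above for every $q\in Q$. We write $P\preceq Q$ if there is such a map, and $P\sim Q$ if $P\preceq Q\preceq P$. A monotone map $Q\to P$ with cofinal range shows that $P\preceq Q$. Products, including $\omega^\omega$, are ordered coordinatewise. We have $\cK(\omega^\omega)\sim\omega^\omega\sim(\omega^\omega)^\omega$, and the reductions
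\[
\{0\}\preceq\omega\preceq\omega^\omega\preceq\cK(\qu)\preceq[\con]^{<\omega}
\]
are all strict \cite{Fre}. Here $[\con]^{<\omega}$ is the family of finite subsets of the continuum.

\section{A metrizable model for the lattice $\cK(C)$}\label{s:model}

We shall use two results about metrizable spaces. The first is due to Christensen \cite[Theorem~3.3]{Chr} and the second to Fremlin \cite[Theorem~15]{Fre}.

\begin{thm}\label{CF}
Let $G$ be a separable metrizable space.
\begin{enumerate}
\item[(i)] $\cK(G)\preceq\omega^\omega$ if and only if $G$ is Polish.
\item[(ii)] If $G$ is coanalytic in a Polish space, then $\cK(G)$ is Tukey equivalent to one of $\{0\}$, $\omega$, $\omega^\omega$, $\cK(\qu)$.
\end{enumerate}
\end{thm}

Call $(x_k)$ a \emph{James sequence} in $X$ if there are $\theta>0$ and $f_i\in B_{X^*}$ such that $f_i(x_k)=0$ for $k<i$ and $f_i(x_k)>\theta$ for $k\ge i$. The next lemma is the classical argument of Eberlein and James.

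\begin{lem}\label{james}
\mbox{}
\begin{enumerate}
\item[(i)] A James sequence has no weak cluster point.
\item[(ii)] If $N_k\sub X$ and $\bigcap_k\wcl{N_k}\not\sub X$, then there is a James sequence with $x_k\in N_k$ for all $k$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). Let $x$ be a weak cluster point of $(x_k)$ and $f$ a $w^*$-cluster point of $(f_i)$. Since $f_i(x)\ge\theta$ for all $i$, we have $f(x)\ge\theta$. Since $f(x_k)=0$ for all $k$, we also have $f(x)=0$, which is absurd.

(ii). Take $x^{**}\in\bigcap_k\wcl{N_k}$ and $\theta$ with $0<\theta<d(x^{**},X)$. Suppose $x_i,f_i$ have been chosen for $i<k$. The norm of $x^{**}$ on the annihilator of $\{x_i:i<k\}$ equals its distance to the span of these vectors, so it exceeds $\theta$. Choose $f_k\in B_{X^*}$ in this annihilator with $x^{**}(f_k)>\theta$. Since $x^{**}\in\wcl{N_k}$, there is $x_k\in N_k$ with $f_i(x_k)>\theta$ for all $i\le k$.
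\end{proof}

Until the end of the proof of Proposition~\ref{model}, $C$ is a nonempty closed convex subset of $X$ such that $\cK(C)\preceq\cK(M)$ for some separable metrizable $M$. For $N\sub C$ and $\eps>0$ put
\[
N^\eps:=C\cap(N+\eps B_X).
\]
A decreasing sequence $(N_k)$ of bounded subsets of $C$ is called \emph{tight} if $\bigcap_k\wcl{N_k}\sub X$. In that case $(N_k^{2^{-k}})$ is tight as well. Indeed, a point in the $w^*$-closures of all these sets belongs to $\wcl{N_j}+2^{-k}B_{X^{**}}$ whenever $j\le k$, and hence to every $\wcl{N_j}$.

The construction in the next proof is standard in the theory of spaces dominated by second countable spaces; see \cite{COT}.

\begin{lem}\label{family}
There is a countable family $\cN$ of bounded convex subsets of $C$ such that:
\begin{enumerate}
\item[(i)] every $L\in\cK(C)$ is contained in all terms of some tight sequence of members of $\cN$;
\item[(ii)] $N^\eps\in\cN$ whenever $N\in\cN$ and $\eps>0$ is rational.
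\end{enumerate}
\end{lem}

\begin{proof}
It suffices to obtain (i), since we may then close the family under the operations in (ii). Let $f:\cK(C)\to\cK(M)$ be Tukey. For $H\in\cK(M)$, let $W(H)$ be the closed convex hull of $\bigcup\{L:f(L)\sub H\}$. By Krein's theorem $W(H)\in\cK(C)$, and $W$ is monotone. Fix a countable base of $M$ which contains $\emptyset$ and is closed under finite unions. For $U$ in this base put
\[
N(U):=\bigcup\{W(H):H\in\cK(M),\ H\sub U\}.
\]
This is a directed union of convex sets, so it is convex. Let $\cN$ consist of those $N(U)$ which are bounded.

Given $L\in\cK(C)$, choose basic sets $U_0\supseteq U_1\supseteq\cdots$ forming a base of neighborhoods of the compact set $f(L)$. Then $L\sub N(U_k)$ for all $k$. If $x_k\in N(U_k)$ for all $k$, pick compact sets $H_k\sub U_k$ with $x_k\in W(H_k)$. The set $H:=f(L)\cup\bigcup_kH_k$ is compact, so $(x_k)$ lies in the weakly compact set $W(H)$. Thus no such sequence is unbounded, and none is a James sequence. The first fact implies that $N(U_k)$ is bounded for all $k$ beyond some $k_0$. By the second and Lemma~\ref{james}, $(N(U_k))_{k\ge k_0}$ is tight.
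\end{proof}

Fix such a family $\cN$, and identify its power set with the compact metrizable space $2^{\cN}$. Define
\[
\chi:C\to2^{\cN},\qquad\chi(x):=\{N\in\cN:x\in N\}.
\]
No continuity of $\chi$ is claimed. Let $E$ be the closure of $\chi(C)$. For nonempty $a\in E$ put $\Phi(a):=\bigcap_{N\in a}\wcl N$, and let
\[
G:=\{a\in E:\ a\ne\emptyset\text{ and }\Phi(a)\sub X\}.
\]
We record three properties of these objects.
\begin{enumerate}
\item[(M1)] If $N\in a\in E$ and $N\sub N'\in\cN$, then $N'\in a$.
\item[(M2)] If $a\in E$ contains all terms of a tight sequence, then $a\in G$.
\item[(M3)] If $\cU$ is an ultrafilter on $C$, then $\lim_{\cU}\chi=\cU\cap\cN\in E$. If this point belongs to $G$, then $\cU$ converges weakly to a point of $C$.
\end{enumerate}
Property (M1) is a closed condition which holds on $\chi(C)$. Property (M2) and the first part of (M3) follow from the definitions. If $\cU\cap\cN\in G$, then $\cU$ contains a bounded set, so it has a $w^*$-limit in $X^{**}$. This limit lies in $\Phi(\cU\cap\cN)\sub X$, and hence in the weakly closed set $C$.

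The proofs of parts (ii) and (iii) below adapt those of \cite[Lemma~4.5 and Proposition~4.10]{APR}.

\begin{pro}\label{model}
\mbox{}
\begin{enumerate}
\item[(i)] A set $A\sub C$ is relatively weakly compact if and only if $\overline{\chi(A)}\sub G$, the closure being taken in $E$.
\item[(ii)] $\cK(C)\sim\cK(G)\sim\cK(C\cap Y)$ for some separable subspace $Y\sub X$.
\item[(iii)] $G$ is coanalytic in $E$.
\end{enumerate}
\end{pro}

\begin{proof}
(i). If $A$ is relatively weakly compact, then it is contained in all terms of a tight sequence $(N_k)$ from $\cN$. Every point of $\overline{\chi(A)}$ contains each $N_k$, and so belongs to $G$ by (M2). Conversely, if $\overline{\chi(A)}\sub G$, then by (M3) every ultrafilter containing $A$ converges weakly in $X$. Hence $A$ is relatively weakly compact.

(ii). By (i) we have $\chi(C)\sub G$. Choose a countable set $Q\sub C$ such that $\chi(Q)$ is dense in $E$, and let $Y$ be its closed linear span. Clearly $\cK(C\cap Y)\preceq\cK(C)$. The map $L\mapsto\overline{\chi(L)}$ from $\cK(C)$ to $\cK(G)$ is Tukey, because by (i) the set $\chi^{-1}(H)$ is relatively weakly compact for every $H\in\cK(G)$.

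It remains to show that $\cK(G)\preceq\cK(C\cap Y)$. Fix a metric on $E$. Given a nonempty $H\in\cK(G)$, choose finite sets $A_k\sub Q$ such that $\chi(A_k)\to H$ in the Hausdorff metric, and put $A:=\bigcup_kA_k$. Then
\[
\overline{\chi(A)}=H\cup\chi(A)\sub G,
\]
so the weak closure $g(H)$ of $A$ belongs to $\cK(C\cap Y)$. Put $g(\emptyset):=\emptyset$. If $g(H)\sub L\in\cK(C\cap Y)$, then $H\sub\overline{\chi(L)}\in\cK(G)$. Thus $g$ is Tukey.

(iii). Give $Q$ the discrete topology, and let $\mathcal R\sub Q^\omega$ be the set of sequences whose range is not relatively weakly compact. By Lemma~\ref{james}, $(x_n)\in\mathcal R$ if and only if $(x_n)$ is unbounded or there are indices $n_k$ such that $(x_{n_k})$ is a James sequence in $Y$. The relations defining a James sequence are Borel in the variables
\[
\big((x_n),(n_k),(f_i),\theta\big)\in Q^\omega\times\omega^\omega\times(B_{Y^*},w^*)^\omega\times(0,\infty),
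\]
so $\mathcal R$ is analytic. Every $a\in E$ is the limit of $(\chi(x_n))$ for some $(x_n)\in Q^\omega$. By (i), for any such sequence we have $a\notin G$ if and only if $(x_n)\in\mathcal R$. Hence $E\setminus G$ is analytic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
If $X$ is SWCD, then $\cK(B_X)\preceq\cK(X)\preceq\cK(M)$ for some separable metrizable $M$. Apply Proposition~\ref{model} to $C=B_X$, and then Theorem~\ref{CF}(ii). The type $\omega$ does not occur: if $X$ is reflexive then $\cK(B_X)\sim\{0\}$, and otherwise $\omega^\omega\preceq\cK(B_X)$ by \cite[Proposition~2.5]{APR}.
\end{proof}

\section{Strongly $\cK$-analytic convex sets}\label{s:convex}

In this section we prove Theorem~\ref{A}. When $\cK(C)\preceq\omega^\omega$, the set $G$ is a $G_\delta$ in $E$, and we want to pull this description back to $X^{**}$. The difficulty is that a point may lie in the closures of several sets without being the limit of a single ultrafilter containing all of them. For convex sets, an arbitrarily small enlargement removes the difficulty.

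\begin{lem}\label{mazur}
Let $N_0,\dots,N_m\sub X$ be convex and let $x^{**}\in\bigcap_{i\le m}\wcl{N_i}$. For every $w^*$-neighborhood $V$ of $x^{**}$ and every $\eps>0$ there is $x\in N_0\cap V$ such that $d(x,N_i)<\eps$ for all $i\le m$.
\end{lem}

\begin{proof}
We may assume that $m\ge1$ and that $V$ is convex. The set
\[
\{(x_0-x_1,\dots,x_0-x_m):\ x_i\in N_i\cap V\text{ for all }i\le m\}\sub X^m
\]
is convex. Each $x_i$ can be chosen as close to $x^{**}$ as we wish on any given finite subset of $X^*$, so $0$ belongs to the weak closure of this set. By Mazur's theorem, $0$ belongs to its norm closure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The implication (iii)$\Rightarrow$(i) is \cite[Proposition~1.4]{KM13}. If $F$ witnesses (i), then $\sigma\mapsto F(\{\tau:\tau\le\sigma\})$ is a monotone map from $\omega^\omega$ to $\cK(C)$ with cofinal range, which gives (ii).

Assume (ii), and construct $\cN$, $E$ and $G$ as in Section~\ref{s:model} with $M=\omega^\omega$. By Proposition~\ref{model}(ii) and Theorem~\ref{CF}(i), $G$ is Polish. Hence
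\[
E\setminus G=\bigcup_{m<\omega}E_m
\]
for some compact sets $E_m$. Let $\cC_m$ be the family of all $N\in\cN$ for which there is a rational $\eps>0$ such that $N^\eps\notin a$ for every $a\in E_m$.

{\em Step 1. For each $m$, every $L\in\cK(C)$ is contained in a member of $\cC_m$.}
Take a tight sequence $(N_k)$ in $\cN$ whose terms contain $L$. The sets $N_k':=N_k^{2^{-k}}$ also form a tight sequence in $\cN$. Suppose that no $N_k$ belongs to $\cC_m$. Then for each $k$ there is $a_k\in E_m$ with $N_k'\in a_k$, and (M1) gives $N_j'\in a_k$ for all $j\le k$. A cluster point $a\in E_m$ of $(a_k)$ therefore contains every $N_j'$. By (M2) we get $a\in G$, a contradiction.

{\em Step 2. If $N_m\in\cC_m$ for every $m$, then $\bigcap_m\wcl{N_m}\sub C$.}
Let $x^{**}$ belong to this intersection, and let $\eps_m$ witness that $N_m\in\cC_m$. By Lemma~\ref{mazur}, the family
\[
\{N_m^{\eps_m}:m<\omega\}\cup\{C\cap V:V\text{ is a $w^*$-neighborhood of }x^{**}\}
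\]
has the finite intersection property. Extend it to an ultrafilter $\cU$ on $C$. The point $a:=\cU\cap\cN$ of $E$ contains $N_m^{\eps_m}$, so $a\notin E_m$. As this holds for every $m$, we have $a\in G$. By (M3), $\cU$ converges weakly to a point of $C$. It also $w^*$-converges to $x^{**}$, and so $x^{**}\in C$.

Each $\cC_m$ is a countable family of bounded sets. Step~2, together with Step~1 for singletons, gives
\[
C=\bigcap_{m<\omega}\ \bigcup_{N\in\cC_m}\wcl N.
\]
By Step~1, this representation shows that $C$ is strongly $\Ksd$.
\end{proof}

Note that the $w^*$-compact sets produced by this proof are convex.

\section{A counterexample without convexity}\label{s:top}

We turn to Theorem~\ref{B}. The sets $A_x$ below are a simple version of the broom sets of Talagrand \cite{Tal85}; see also \cite{KK} for the dependence of the $\Ksd$ property on the compactification. We add a maximality condition to control the compact sets. For $s\in\omega^{<\omega}$ write $[s]:=\{\sigma\in\omega^\omega:s\sqsubseteq\sigma\}$.

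\begin{lem}\label{brooms}
There is a family $\cA$ of infinite closed discrete subsets of the Baire space $\omega^\omega$ such that:
\begin{enumerate}
\item[(i)] distinct members of $\cA$ have finite intersection;
\item[(ii)] every infinite closed discrete set has infinite intersection with some member of $\cA$;
\item[(iii)] if $\omega^\omega=\bigcup_nS_{m,n}$ for every $m$, then there is $A\in\cA$ such that, for every $m$, the set $A\cap S_{m,n}$ is infinite for some $n$.
\end{enumerate}
\end{lem}

\begin{proof}
By a \emph{pattern} we mean a family $(t_s,D_s)$, indexed by the nonempty $s\in\omega^{<\omega}$, where $s\sqsubseteq t_s\in\omega^{<\omega}$ and $D_s$ is a countable dense subset of $[t_s]$. There are $\con$ patterns; list them as $(t^x_s,D^x_s)_s$ for $x\in2^\omega$. Given $x\in2^\omega$ and $m,k<\omega$, put $s:=(m)\smallfrown x|_m$ and $u^x_m:=t^x_s$, and choose
\[
b^x_{m,k}\in D^x_s\cap[u^x_m\smallfrown(k)\smallfrown x|_k].
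\]
Let $A_x:=\{b^x_{m,k}:m,k<\omega\}$. The point $b^x_{m,k}$ has first coordinate $m$, and its coordinate following $u^x_m$ is $k$. Hence these points are distinct and $A_x$ is closed and discrete.

Let $x\ne y$, say $x|_l\ne y|_l$, and suppose that $b^x_{m,k}=b^y_{m',k'}$. Then $m=m'$ and $x|_m=y|_m$, so $m<l$. If $u^x_m$ and $u^y_m$ have the same length, then $k=k'$ and $x|_k=y|_k$, so $k<l$. If $u^x_m$ is shorter than $u^y_m$, then $k$ is a prescribed coordinate of $u^y_m$. In the remaining case, $k'$ is a prescribed coordinate of $u^x_m$. Therefore $A_x\cap A_y$ is finite. Extend $\{A_x:x\in2^\omega\}$ to a family $\cA$ of infinite closed discrete sets which is maximal subject to (i). Then (ii) holds.

Let $S_{m,n}$ be as in (iii). For each nonempty $s$, Baire's theorem gives $t_s\sqsupseteq s$ and $n$ such that $S_{s(0),n}\cap[t_s]$ is dense in $[t_s]$. Let $D_s$ be a countable dense subset of this intersection. If $x$ is the index of the resulting pattern, then for each $m$ the infinite set $\{b^x_{m,k}:k<\omega\}\sub A_x$ is contained in a single $S_{m,n}$.
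\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Topologize $\omega^\omega\cup\{p_A:A\in\cA\}$ by making the points of $\omega^\omega$ isolated and taking the sets $\{p_A\}\cup(A\setminus F)$, with $F$ finite, as basic neighborhoods of the new point $p_A$. This space is locally compact and Hausdorff. Let $K$ be its one-point compactification, and let $T:=\omega^\omega\cup\{\infty\}$, a dense subspace of $K$.

Call $D\sub\omega^\omega$ \emph{small} if it is the union of a finite set and finitely many members of $\cA$. The complements of the small sets form a base at $\infty$ in $T$. Small sets are closed and discrete in the Baire space, and all their subsets are clopen in $T$.

{\em Step 1. $T$ is not $\Ksd$ in $K$.}
Suppose $T\sub\bigcap_m\bigcup_nK_{m,n}$ with $K_{m,n}\sub K$ compact. Apply Lemma~\ref{brooms}(iii) to the sets $K_{m,n}\cap\omega^\omega$. For the resulting $A$ we have $p_A\in\bigcap_m\bigcup_nK_{m,n}$, while $p_A\notin T$.

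{\em Step 2. $T$ is strongly $\Ksd$ in $\beta T$.}
Put $T_{m,n}:=\{\sigma:\sigma(m)\le n\}\cup\{\infty\}$. A compact set $L\sub T$ has finite intersection with each member of $\cA$. By Lemma~\ref{brooms}(ii), $L\setminus\{\infty\}$ contains no infinite closed discrete subset of the Baire space, so it is relatively compact there. Thus for each $m$ there is $n$ with $L\sub T_{m,n}$.

It remains to rule out a point $u\in\beta T\setminus T$ such that $u\in\overline{T_{m,n_m}}$ for all $m$ and some sequence $(n_m)$, closures being taken in $\beta T$. Since $u\ne\infty$, there is a small set $D$ with $u\notin\overline{T\setminus D}$. Then $u\in\overline{D\cap T_{m,n_m}}$ for all $m$. Closure in $\beta T$ commutes with finite intersections of clopen sets, so $u$ is in the closure of
\[
D_k:=D\cap\bigcap_{m\le k}T_{m,n_m}.
\]
In particular each $D_k$ is infinite, and we can pick distinct points $\sigma_k\in D_k$. This sequence is pointwise bounded, so it accumulates in the Baire space. That is impossible, because $D$ is closed and discrete there.
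\end{proof}

\section{Quotients of SWKA spaces}\label{s:quot}

The proof of Theorem~\ref{D} needs three known facts. The first is Grothendieck's criterion \cite[p.~227]{Die}. For the necessity of the tail condition in the second, see \cite[Lemma~7.2]{KKS}; sufficiency follows from the first. The third is the interpolation lemma of Davis, Figiel, Johnson and Pe\l czy\'nski \cite[Lemma~1]{DFJP}.

\begin{lem}\label{known}
Let $V$ and $V_n$ $(n<\omega)$ be Banach spaces.
\begin{enumerate}
\item[(i)] A set $L\sub V$ is relatively weakly compact if for every $\eps>0$ there is $K\in\cK(V)$ with $L\sub K+\eps B_V$.
\item[(ii)] A set $L\sub(\bigoplus_nV_n)_{\ell^1}$ is relatively weakly compact if and only if all its coordinate projections are, and $\lim_{k}\sup_{x\in L}\sum_{n\ge k}\|x_n\|=0$.
\item[(iii)] If $W\sub V$ is bounded and absolutely convex, then there is a Banach space $Y$, continuously included in $V$, such that
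\[
W\sub B_Y\sub2\,(2^kW+2^{-k}B_V)\qquad\text{for all }k\ge1,
\]
and such that a bounded subset of $Y$ is relatively weakly compact in $Y$ whenever it is so in $V$.
\end{enumerate}
\end{lem}

\begin{pro}\label{dense}
For every nonzero WKA space $Z$ there are a Banach space $Y$ with $\cK(Y)\preceq\omega^\omega$ and an operator $S:Y\to Z$ with dense range.
\end{pro}

\begin{proof}
Every WKA space has a Markushevich basis \cite{Vas}. Let $\Gamma$ be the set of vectors of such a basis of $Z$, normalized to have norm one. Let $F:\omega^\omega\to\cK(Z)$ be an usco map covering $Z$, and choose $\varphi:\Gamma\to\omega^\omega$ with $\gamma\in F(\varphi(\gamma))$. For $s\in\omega^{<\omega}$ and $\sigma\in\omega^\omega$ put
\[
\Gamma^s:=\{\gamma:s\sqsubseteq\varphi(\gamma)\},\qquad
\Gamma_\sigma:=\{\gamma:\varphi(\gamma)\le\sigma\}.
\]
Each $\Gamma_\sigma$ is relatively weakly compact. As the biorthogonal functionals separate points, every sequence of distinct elements of $\Gamma_\sigma$ is weakly null in $Z$.

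Let $(e_\gamma)$ be the unit vectors of $c_{00}(\Gamma)$, and let $P_A$ be the coordinate projection onto $A\sub\Gamma$. For $x\in c_{00}(\Gamma)$ define
\begin{gather*}
p(x):=\sup_{f\in B_{Z^*}}\sum_\gamma|x(\gamma)f(\gamma)|,\qquad
p_n(x):=\sum_{s\in\omega^n}p(P_{\Gamma^s}x),\\
\|x\|_V:=\sum_{n<\omega}2^{-n-1}p_n(x).
\end{gather*}
We have $\|\sum_\gamma x(\gamma)\gamma\|_Z\le p(x)\le p_n(x)\le\sum_\gamma|x(\gamma)|$. Let $V$ be the completion under $\|\cdot\|_V$. Then $(e_\gamma)$ is a normalized $1$-unconditional basis of $V$, and $e_\gamma\mapsto\gamma$ extends to an operator $V\to Z$.

{\em Step 1. For every $L\in\cK(V)$ and $\eps>0$ there is $\sigma\in\omega^\omega$ such that $\|x-P_{\Gamma_\sigma}x\|_V\le\eps$ for all $x\in L$.}
For $x\in c_{00}(\Gamma)$ and $m<\omega$,
\begin{align*}
\sum_{s\in\omega^m}\|P_{\Gamma^s}x\|_V&=\sum_{n<\omega}2^{-n-1}p_{\max\{m,n\}}(x)\\
&\le p_m(x)+\|x\|_V\le(2^{m+1}+1)\|x\|_V.
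\end{align*}
Thus $x\mapsto(P_{\Gamma^s}x)_{s\in\omega^m}$ is a bounded operator from $V$ into an $\ell^1$-sum. By Lemma~\ref{known}(ii), there are finite sets $I_m\sub\omega^{m+1}$ such that
\[
\sum_{s\in\omega^{m+1}\setminus I_m}\|P_{\Gamma^s}x\|_V\le2^{-m-1}\eps\qquad\text{for all }x\in L.
\]
Choose $\sigma$ with $\sigma(m)\ge s(m)$ for all $m$ and all $s\in I_m$. Then $\Gamma\setminus\Gamma_\sigma$ is covered by the sets $\Gamma^s$ with $s\in\bigcup_m(\omega^{m+1}\setminus I_m)$, and the claim follows by unconditionality.

{\em Step 2. For every $\sigma$, the closed absolutely convex hull $W_\sigma$ of $\{e_\gamma:\gamma\in\Gamma_\sigma\}$ is weakly compact in $V$.}
Let $(\gamma_i)$ be a sequence of distinct elements of $\Gamma_\sigma$. The continuous functions $f\mapsto|f(\gamma_i)|$ on $(B_{Z^*},w^*)$ are uniformly bounded and tend to $0$ pointwise, so they are weakly null in $C(B_{Z^*})$. By Mazur's theorem, there are convex combinations $x$ of the $e_{\gamma_i}$ with $p(x)$ arbitrarily small. At most $c_n:=\prod_{j<n}(\sigma(j)+1)$ of the sets $\Gamma^s$, $s\in\omega^n$, meet $\Gamma_\sigma$. Hence $p_n(x)\le\min\{c_np(x),1\}$, and
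\[
\|x\|_V\le c_kp(x)+2^{-k-1}\qquad\text{for every }k.
\]
So $(e_{\gamma_i})$ has convex combinations of arbitrarily small norm. The same holds for all its subsequences, so it is weakly null. The claim now follows from the theorems of Eberlein--\v Smulian and Krein.

{\em Step 3. Interpolation.}
Apply Lemma~\ref{known}(iii) to the absolutely convex hull $W$ of $\{e_\gamma:\gamma\in\Gamma\}$ in $V$. For the resulting space $Y$, the composition $S:Y\to V\to Z$ has dense range. Given $r<\omega$ and a sequence $(\sigma_k)_{k\ge1}$ in $\omega^\omega$, put
\[
L(r,(\sigma_k)):=\{x\in rB_Y:\ \|x-P_{\Gamma_{\sigma_k}}x\|_V\le2^{-k}\text{ for all }k\ge1\}.
\]
This is a bounded closed convex subset of $Y$. Since $P_{\Gamma_{\sigma_k}}(W)\sub W_{\sigma_k}$, we have
\[
L(r,(\sigma_k))\sub2^{j+1}rW_{\sigma_j}+(2r+1)2^{-j}B_V\qquad\text{for all }j\ge1.
\]
By Step~2 and parts (i) and (iii) of Lemma~\ref{known}, $L(r,(\sigma_k))$ is weakly compact in $Y$. These sets increase with the parameters, by unconditionality, and they are cofinal in $\cK(Y)$, by Step~1. Therefore $\cK(Y)\preceq\omega\times(\omega^\omega)^\omega\sim\omega^\omega$.
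\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Quotients of SWKA spaces are WKA, because $\cK$-analyticity passes to continuous images. Conversely, let $Z\ne\{0\}$ be WKA and take $S:Y\to Z$ from Proposition~\ref{dense}. Let $Y_n$ be $Y$ with the equivalent norm $\|y\|_n:=\|Sy\|_Z+2^{-n}\|y\|_Y$, and let $X:=(\bigoplus_nY_n)_{\ell^1}$. The operator $X\to Z$ given by $(y_n)\mapsto\sum_nSy_n$ has norm at most one. The image of $B_X$ contains every $z\in S(Y)$ with $\|z\|_Z<1$, so it is dense in $B_Z$. Hence the operator is onto.

For $(L_n)\in\cK(Y)^\omega$ and $\tau\in\omega^\omega$, consider the set
\[
\Big\{(y_n)\in X:\ y_n\in L_n\text{ for all }n,\ \sum_{n\ge\tau(k)}\|y_n\|_n\le2^{-k}\text{ for all }k\Big\}.
\]
By Lemma~\ref{known}(ii), these sets form a monotone cofinal family in $\cK(X)$. Thus $\cK(X)\preceq\cK(Y)^\omega\times\omega^\omega\preceq\omega^\omega$, and $X$ is SWKA by Theorem~\ref{A}.
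\end{proof}

\begin{cor}\label{notWCG}
\mbox{}
\begin{enumerate}
\item[(i)] There is an SWKA space which does not embed into any WCG space.
\item[(ii)] There is a Banach space which is strongly $\Ksd$ in its bidual and has a quotient which is not $\Ksd$ in its bidual.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), apply Theorem~\ref{D} to Talagrand's WKA space which does not embed into a WCG space \cite{Tal79}, and note that embeddability into a WCG space passes to quotients. For (ii), apply Theorem~\ref{D} to the space of \cite{AAM} and use Theorem~\ref{A}.
\end{proof}

\section{Two further applications}\label{s:appl}

\subsection{The three-space problem}
Schl\"uchtermann and Wheeler \cite[Theorem~2.7]{SW} proved that $X$ is SWCG if it has a reflexive subspace $Y$ such that $X/Y$ is SWCG. When the roles of the subspace and the quotient are exchanged, even the SWCD property can fail. Recall that reflexive spaces and separable Schur spaces are SWCG.

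\begin{thm}\label{three}
There is a separable Banach space $X$ with a Schur subspace $Y$ such that $X/Y$ is isomorphic to $\ell^2$ and $[\con]^{<\omega}\preceq\cK(B_X)$. Consequently, none of SWCG, SWKA and SWCD is a three-space property.
\end{thm}

\begin{proof}
The last assertion follows from the first, since such an $X$ is not SWCD by Theorem~\ref{C}.

Let $\Gamma:=2^{<\omega}\setminus\{\emptyset\}$. For $b\in2^\omega$ and $l<\omega$, let $\Gamma(b,l)$ be the set of nodes extending $b|_l\smallfrown(1-b(l))$. For fixed $b$, these sets partition the nodes which are not initial segments of $b$. Let $\cA_0$ consist of the subsets of $\Gamma$ with at most one element. Let $\cA_{k+1}$ consist of the sets $\bigcup_lA_l$ such that, for some $b\in2^\omega$ and all $l$, we have $A_l\in\cA_k$ and $A_l\sub\Gamma(b,l)$. We call $b$ a \emph{spine} of such a set. By induction, $\cA_k$ consists of antichains, contains the singletons and is closed under taking subsets. For $x\in c_{00}(\Gamma)$ put
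\[
q_k(x):=\sup_{A\in\cA_k}\sum_{t\in A}|x(t)|,\qquad\|x\|:=\|x\|_{\ell^2}+\sum_{k<\omega}2^{-k}q_k(x).
\]
Let $V$ be the completion and $J:V\to\ell^2(\Gamma)$ the formal identity. For every $A\in\bigcup_k\cA_k$, restriction to $A$ is a bounded operator $V\to\ell^1(A)$.

{\em Step 1. If $(x_n)$ is weakly null in $V$ and $\|Jx_n\|\to0$, then $\|x_n\|\to0$.}
By Lemma~\ref{known}(ii), the series $\sum_k2^{-k}q_k(x_n)$ converges uniformly in $n$. So it suffices to prove, by induction on $k$, that $q_k(x_n)\to0$. This is clear for $k=0$. Suppose it holds for $k$ but not for $k+1$. Passing to a subsequence, we find $\delta>0$ and finite sets $A_n\in\cA_{k+1}$ with $\sum_{t\in A_n}|x_n(t)|>2\delta$, whose spines $b_n$ converge to some $b\in2^\omega$.

Fix $l<\omega$. For large $n$ we have $b_n|_l=b|_l$, so $A_n\cap\Gamma(b,j)\in\cA_k$ for $j<l$. Also, at most one node of $A_n$ is an initial segment of $b$. Hence the sum of $|x_n(t)|$ over $t\in A_n\setminus\bigcup_{j\ge l}\Gamma(b,j)$ is at most $l\,q_k(x_n)+q_0(x_n)$, which tends to $0$. We can therefore choose $n_0<n_1<\cdots$ and $l_0<l_1<\cdots$ such that the sets
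\[
B_i:=A_{n_i}\cap\bigcup_{l_i\le j<l_{i+1}}\Gamma(b,j)
\]
satisfy $\sum_{t\in B_i}|x_{n_i}(t)|>\delta$. The set $B:=\bigcup_iB_i$ belongs to $\cA_{k+2}$, with spine $b$. The restrictions of the $x_{n_i}$ to $B$ are then weakly null in $\ell^1(B)$ and have norm greater than $\delta$, contrary to Schur's theorem.

{\em Step 2. $[\con]^{<\omega}\preceq\cK(B_V)$.}
If $x$ is supported on a chain, then $\|x\|\le3\|x\|_{\ell^2}$. Hence $L_b:=\{\frac13e_{b|_l}:l\ge1\}\cup\{0\}$ belongs to $\cK(B_V)$ for every $b\in2^\omega$. Any infinite subset of $2^\omega$ contains a sequence $(b_i)$ for which there are $b\in2^\omega$ and $l_0<l_1<\cdots$ such that $b_i$ first differs from $b$ at $l_i$. The infinite set $A:=\{b_i|_{l_i+1}:i<\omega\}$ belongs to $\cA_1$. Restricting to $A$, we see that $\bigcup_iL_{b_i}$ is not relatively weakly compact. So a weakly compact set contains only finitely many of the $L_b$, and the map $I\mapsto\bigcup_{b\in I}L_b$, defined on the finite subsets of $2^\omega$, is Tukey.

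{\em Step 3. The extension.}
We use the standard pull-back construction; see \cite{CG}. Let $\pi:\ell^1\to\ell^2(\Gamma)$ be a surjective operator, let $X:=V\oplus_1\ell^1$, and let $Y$ be the kernel of the surjection $(x,u)\mapsto Jx-\pi u$. Then $X/Y$ is isomorphic to $\ell^2$, and $[\con]^{<\omega}\preceq\cK(B_V)\preceq\cK(B_X)$. If $((x_n,u_n))$ is weakly null in $Y$, then $\|u_n\|\to0$, so $\|Jx_n\|=\|\pi u_n\|\to0$. By Step~1, $\|x_n\|\to0$. Thus $Y$ has the Schur property.
\end{proof}

\subsection{Spaces without copies of $\ell^1$}
Let $S$ be a separable Banach space without copies of $\ell^1$. Then $S$ is SWCD if and only if $S^*$ is separable \cite{KM10}, and if $S$ is SWKA then $B_S$ is weakly Polish \cite{MS}. The model reduces the general case to this one.

\begin{thm}\label{nol1}
Let $X$ be a Banach space containing no copy of $\ell^1$.
\begin{enumerate}
\item[(i)] $X$ is SWCD if and only if $X=R\oplus S$ with $R$ reflexive and $S^*$ separable.
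\item[(ii)] $X$ is SWKA if and only if $B_X$ is \v Cech-complete in the weak topology.
\end{enumerate}
\end{thm}

\begin{proof}
(i). Such a sum is SWCD because both summands are. Conversely, let $X$ be SWCD. Its separable subspaces have separable duals, so $X$ is a weakly countably determined Asplund space. By Fabian's theorem \cite{Fab} (see also \cite[Theorem~6.3]{HMVZ}), $X$ is WCG and has a shrinking Markushevich basis $(x_\gamma)_{\gamma\in\Gamma}$. For $I\sub\Gamma$ let $X_I$ be the closed span of $\{x_\gamma:\gamma\in I\}$. As the basis is shrinking, any choice of $y_j\in B_{X_{I_j}}$ with the $I_j$ pairwise disjoint gives a weakly null sequence.

Let $\mathcal I$ be a maximal disjoint family of countable sets $I\sub\Gamma$ such that $X_I$ is not reflexive. We claim that $\mathcal I$ is countable. Apply Proposition~\ref{model}(i) with $C=B_X$ to choose $a_I\in\overline{\chi(B_{X_I})}\setminus G$ for each $I\in\mathcal I$. If $\mathcal I$ were uncountable, then, $E$ being second countable, there would be $I\in\mathcal I$ and distinct $I_j\in\mathcal I$ with $a_{I_j}\to a_I$. We could then pick $y_j\in B_{X_{I_j}}$ with $\chi(y_j)\to a_I\notin G$. Since $(y_j)$ is weakly null, this contradicts Proposition~\ref{model}(i).

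Put $\Delta:=\Gamma\setminus\bigcup\mathcal I$. By maximality, all separable subspaces of $X_\Delta$ are reflexive, so $X_\Delta$ is reflexive. The quotient $X/X_\Delta$ is separable, so $X=S+X_\Delta$ for some separable subspace $S$. Since $X$ is WCG, we may enlarge $S$ to a separable complemented subspace. Its complement $R\cong X/S$ is a quotient of $X_\Delta$, and hence reflexive.

(ii). If $X$ is SWKA, write $X=R\oplus S$ as in (i). Then $B_S$ is weakly Polish, so $B_R\times B_S$ is \v Cech-complete, and $B_X$ is a weakly closed subset of a multiple of it. Conversely, if $B_X$ is \v Cech-complete, then $X=R\oplus S$ with $R$ reflexive and $B_S$ weakly Polish, by a theorem of Edgar and Wheeler \cite{EW}. By Theorem~\ref{CF}(i) we get $\cK(X)\preceq\omega\times\cK(B_S)\preceq\omega^\omega$, and Theorem~\ref{A} applies.
\end{proof}

\section{Open problems}\label{s:prob}

The compactification in Theorem~\ref{B} is not constructed inside a bidual, so one case between Theorems~\ref{A} and~\ref{B} is left undecided.

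\begin{problem}
Let $A$ be a weakly closed, not necessarily convex, subset of a Banach space $X$. If $A$ is strongly $\cK$-analytic, must it be $\Ksd$ in $(X^{**},w^*)$?
\end{problem}

If $X$ is SWCD and we take $C=X$ in Section~\ref{s:model}, then $\Phi$ is an usco map on $G$ whose values cover $X$. Thus SWCD spaces and their quotients are usco images of coanalytic sets. Avil\'es \cite{Avi} constructed weakly countably determined spaces of higher complexity, so an analogue of Theorem~\ref{D} has to take this restriction into account.

\begin{problem}
Suppose that a Banach space, in its weak topology, is an usco image of a coanalytic set. Is it a quotient of an SWCD space?
\end{problem}

\end{document}
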